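\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{A Dehn-type invariant for tropical Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mu\~niz-Brea's tropical Mumford--Roitman theorem: an integral affine manifold carrying a non-zero tropical $p$-form, $p\geq 2$, has an infinite-dimensional Chow group of points.
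Using $\Q$-linear functions on $\R$, we attach to every $0$-cycle a matrix that depends only on its class, and the theorem follows by comparing ranks.
The same invariant shows that a general cycle on such a manifold, if the manifold is connected, cannot be rewritten using fewer points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Algebraic Chow groups}
The Chow group $\CH_0(Y)$ of a smooth complex projective variety consists of formal sums of points, taken up to rational equivalence.
Write $\CH_0(Y)_{\hom}$ for its degree zero part.
On a curve of genus $g$, every class in $\CH_0(Y)_{\hom}$ is a sum of $g$ differences of points.
In higher dimensions there may be no such uniform bound.

\begin{defn}[\cite{Mum69}]\label{def:infinite}
The group $\CH_0(Y)_{\hom}$ is \emph{infinite-dimensional} if, for every $k$, it contains a class that is not of the form $\sum_{i=1}^k (y_i^+-y_i^-)$ with $y_i^\pm\in Y$.
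\end{defn}

Mumford \cite{Mum69} proved that this happens for every surface with a non-zero holomorphic $2$-form.
Roitman \cite{Roi71} extended the result to varieties of any dimension with a non-zero holomorphic form of degree at least two.

\subsection{Tropical Chow groups}
In the tropical version of this story, $Y$ is replaced by an integral affine manifold $B$.
The relations in $\CH_0(B)$ come from tropical curves in $B\times\R$ whose ends are parallel to the $\R$-factor.
The role of holomorphic forms is played by \emph{tropical forms}, whose coefficients in affine charts are locally constant integers.
These notions are recalled in Section~\ref{sec:prelim}.
Definition~\ref{def:infinite} applies to $\CH_0(B)_{\hom}$ without change.

\subsection{Main results}
Our purpose is to give an elementary proof of the following theorem, which for compact $B$ is the main result of Mu\~niz-Brea \cite[Theorem 1]{MB24a}.

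\begin{mainthm}[= Theorem~\ref{thm:main}]\label{mainthm}
Let $B$ be an integral affine manifold, compact or not, and let $\omega\neq0$ be a tropical $p$-form on $B$ with $p\geq2$.
Then $\CH_0(B)_{\hom}$ is infinite-dimensional.
\end{mainthm}

The idea is to apply a $\Q$-linear map $\lambda:\R\to\R$ to the coordinates of a point.
If $\lambda$ kills the countably many constants that occur in the transition functions, the result transforms as a tangent vector.
We obtain a vector field $X_\lambda$ on $B$, in general discontinuous.
The balancing condition shows that each function $\omega(X_{\lambda_1},\dots,X_{\lambda_p})$ defines a homomorphism $\CH_0(B)\to\R$.
We arrange $N^2$ of these functions into a matrix.
Every point gives a matrix of rank at most $\dim B$, whereas an explicit cycle of degree zero gives one of rank $N$.
Since $N$ is arbitrary, the theorem follows.

The same homomorphisms determine exactly how many points a general cycle requires.
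This complement is not used in the proof of Theorem~\ref{mainthm}.

\begin{mainprop}[= Proposition~\ref{prop:sharp}]\label{mainprop}
Suppose in addition that $B$ is connected.
For almost every $(c_1,\dots,c_N)\in B^N$, no cycle $\sum_j m_jc_j$ with all $m_j\neq0$ is linearly equivalent to a cycle supported on fewer than $N$ points.
\end{mainprop}

\subsection{Connections to other work}
The only earlier proof of Theorem~\ref{mainthm} that we know of is the one in \cite{MB24a}, which follows the strategy of Mumford and Roitman.
It puts affine structures on moduli spaces of tropical curves and identifies their tangent spaces with sections of a deformation sheaf.
It then decomposes the locus of pairs of equivalent cycles into countably many affine pieces, proves that the pieces are isotropic, and bounds their dimension by a lemma of Roitman.
None of these steps is needed here.
We consider one curve at a time, and use only the definitions and linear algebra.

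We do keep one idea from that proof: contracting $\omega\wedge dt$ along a curve and cancelling terms by the balancing condition \cite[Lemma 2.15 and Proposition 3.5]{MB24a}.
It appears, with a complete proof, in Lemma~\ref{lem:invariant}.
Summations of the same kind underlie the tropical momentum theorem and tropical Weil reciprocity, see \cite{Kal15,KM24}.
What we add is the observation that the fields $X_\lambda$ can be inserted into this computation for all curves at once.
This turns a statement about families of cycles into an invariant of a single cycle.

Obstructions built from $\Q$-linear functions on $\R$ are familiar from Dehn's solution of Hilbert's third problem \cite{Deh01}, in the form given to it by Hadwiger (see \cite{Bol78}).
They also have an algebro-geometric model.
Our $\lambda$ imitates a derivation of $\mathbb{C}$ over a field of definition of $Y$, and Lemma~\ref{lem:invariant} is analogous to the differential equations for rational equivalence studied by Green and Griffiths \cite{GG02}.
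Testing on points that are generic over a countable field of definition is the method of Bloch's proof of Mumford's theorem \cite[Appendix to Lecture 1]{Blo80}.

For the relation between $\CH_0(B)$ and Lagrangian cobordism groups, we refer to Sheridan--Smith \cite{SS18} and Mu\~niz-Brea \cite{MB24b}.

\section{Preliminaries}\label{sec:prelim}
Manifolds are Hausdorff and second countable.
An \emph{integral affine manifold} $B$ of dimension $n$ is a manifold with an atlas whose transition functions are locally of the form
\begin{equation}\label{eq:transition}
x\mapsto Ax+\tau,\qquad A\in\GL(n,\Z),\quad \tau\in\R^n.
\end{equation}
A \emph{tropical $p$-form} is a section of $\wedge^pT^*_\Z B$, that is, a $p$-form with locally constant integer coefficients in these charts.
We give $B\times\R$ the product atlas and call its last coordinate $t$.

\subsection{Background on tropical curves}
Let $\Gamma$ be a finite graph in which every edge is identified either with an interval $[0,\ell]$ or with $[0,\infty)$.
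We write $E_\infty$ for the set of edges of the second kind.

\begin{defn}\label{def:curve}
A \emph{parametrized tropical curve} in $B\times\R$ is a continuous map $h:\Gamma\to B\times\R$ with the following two properties.
\begin{itemize}
\item On each edge, $h$ is given locally in charts by $s\mapsto q+su$ with $u\in\Z^{n+1}$.
\item Let $u_{v,e}\in T_{h(v)}(B\times\R)$ be the velocity with which an edge $e$ leaves a vertex $v$.
Then every vertex is \emph{balanced}: $\sum_{e\to v}u_{v,e}=0$, the sum being over the edges at $v$ (a loop contributes twice).
\end{itemize}
\end{defn}

The vector $u_{v,e}$ need not be primitive: it is the primitive direction of the edge multiplied by its weight.

\subsection{Tropical linear equivalence}
The curve $h$ is \emph{horizontal at infinity} if each $e\in E_\infty$ projects to a single point $b_e\in B$.
The outgoing velocity of such an edge is $m_e\partial_t$ for an integer $m_e$, whose absolute value is the weight and whose sign records whether $e$ runs to $+\infty$ or to $-\infty$.
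In the free abelian group $Z_0(B)$ on the points of $B$, put
\[
\partial h=\sum_{e\in E_\infty}m_e\,b_e .
\]

\begin{defn}[{\cite[Definition 2.17]{MB24a}}]\label{def:chow}
The group $\CH_0(B)$ is the quotient of $Z_0(B)$ by the subgroup generated by the cycles $\partial h$, for all curves $h$ that are horizontal at infinity.
Two cycles with the same class are called \emph{linearly equivalent}.
\end{defn}

Adding up the $t$-components of all the balancing conditions gives $\sum_e m_e=0$.
So the degree is defined on $\CH_0(B)$, and $\CH_0(B)_{\hom}$ denotes its kernel.

\begin{remark}
In \cite{MB24a} the map $h$ is also required to be a proper embedding.
The reader may impose this or not.
All we use about the relations is Lemma~\ref{lem:invariant}, which we prove for every $h$.
\end{remark}

\section{Tropical forms and invariants of $0$-cycles}

\subsection{The invariant}
Fix a countable atlas of $B$.
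The overlap of two charts has countably many components, and on each of them the transition function is a single map \eqref{eq:transition}.
Let $F\subset\R$ be the $\Q$-span of the entries of all the vectors $\tau$ that occur.
Then $F$ is countable, so $\R/F$ has infinite dimension over $\Q$.

Let $L$ be the space of $\Q$-linear maps $\lambda:\R\to\R$ that vanish on $F$.
For $\lambda\in L$ and a point $b\in B$ with coordinates $(x_1,\dots,x_n)$ in a chart of our atlas, set
\[
X_\lambda(b)=\lambda(x_1)\,\partial_1+\dots+\lambda(x_n)\,\partial_n\in T_bB .
\]
This vector does not depend on the chart: letting $\lambda$ act entry by entry, we have $\lambda(Ax+\tau)=A\lambda(x)$, which is the transformation rule for tangent vectors.

\begin{lem}\label{lem:invariant}
Let $\omega$ be a tropical $p$-form and let $\lambda_1,\dots,\lambda_p\in L$.
The function
\[
D(b)=\omega\big(X_{\lambda_1}(b),\dots,X_{\lambda_p}(b)\big),
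\]
extended additively to $Z_0(B)$, descends to a homomorphism $\CH_0(B)\to\R$.
\end{lem}

\begin{proof}
Let $h:\Gamma\to B\times\R$ be horizontal at infinity. We must show that $D(\partial h)=0$.
After subdividing, we may assume that there are no loops and that each bounded edge maps into one chart.
Put $\Omega=\omega\wedge dt$.
For a vertex $v$ with $h(v)=(b,t)$ and an edge $e$ at $v$, define
\[
\xi_r(v)=X_{\lambda_r}(b)+\lambda_r(t)\,\partial_t,
\qquad
J(v,e)=\Omega\big(\xi_1(v),\dots,\xi_p(v),u_{v,e}\big).
\]
Thus $\xi_r(v)$ is obtained by applying $\lambda_r$ to all $n+1$ coordinates of $h(v)$.
By balancing, $\sum_{e\to v}J(v,e)=0$ for each $v$, so the sum of all the numbers $J(v,e)$ is zero.
We now compute this sum edge by edge.

Suppose $e$ is a bounded edge from $v$ to $v'$.
In a chart containing it we have $h(v')=h(v)+\ell u$, where $u=u_{v,e}=-u_{v',e}$.
Since $u$ has integer entries,
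\[
\xi_r(v')=\xi_r(v)+\lambda_r(\ell)\,u .
\]
The form $\Omega$ is constant along the edge.
It is also alternating, so adding multiples of $u$ to the first $p$ arguments of $\Omega(\,\cdot\,,\dots,\cdot\,,u)$ has no effect.
Hence $J(v,e)+J(v',e)=0$.

Suppose $e\in E_\infty$ starts at $v$.
Then $u_{v,e}=m_e\partial_t$, and for the same reason we may discard the $\partial_t$-components of the $\xi_r(v)$.
This leaves $J(v,e)=m_eD(b_e)$.

Altogether $0=\sum_{e\in E_\infty}m_eD(b_e)=D(\partial h)$.
\end{proof}

\begin{example}
For $B=\R^2/\Z^2$ and $\omega=dx\wedge dy$ we can take $F=\Q$, and
\[
D(x,y)=\lambda_1(x)\lambda_2(y)-\lambda_2(x)\lambda_1(y).
\]
The cycle $(\sqrt2,\sqrt3)-(\sqrt2,0)-(0,\sqrt3)+(0,0)$ has degree zero and sums to zero in the torus.
If $\lambda_1,\lambda_2$ are dual to $\sqrt2,\sqrt3$, then $D$ takes the value $1$ on it.
So its class has infinite order.
\end{example}

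\begin{remark}
The same computation applies directly to relations given by rational functions, as in \cite{AHR16}.
Let $C$ be a compact tropical $1$-cycle with weights $w_e\in\Z$, let $f:C\to B$ be a morphism and let $\phi$ be a rational function on $C$.
The map $h=(f,\phi)$ satisfies $\sum_{e\to v}w_eu_{v,e}=\ord_v(\phi)\,\partial_t$.
Summing $w_eJ(v,e)$ by vertices and by edges gives $\sum_v\ord_v(\phi)D(f(v))=0$.
\end{remark}

\subsection{Infinite dimensionality}

\begin{thm}\label{thm:main}
Let $B$ be an integral affine manifold and let $\omega\neq0$ be a tropical $p$-form on $B$ with $p\geq2$.
Then $\CH_0(B)_{\hom}$ is infinite-dimensional.
\end{thm}

\begin{proof}
Given $k$, let $N=2kn+1$, where $n=\dim B$.
Take a connected chart centred at a point $o$ where $\omega\neq0$, and number its coordinates so that the constant $a=\omega(\partial_1,\dots,\partial_p)$ is non-zero.
We include this chart in the atlas used to define $F$.

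Choose real numbers $\theta_{j,r}$, for $1\leq j\leq N$ and $1\leq r\leq p$, that are $\Q$-linearly independent in $\R/F$.
After dividing them by a large integer, we may assume that the points
\[
c_j=(\theta_{j,1},\dots,\theta_{j,p},0,\dots,0)
\]
lie in the chart.
By independence there is $\lambda_{j,r}\in L$ taking the value $1$ on $\theta_{j,r}$ and $0$ on all the other $\theta$'s.
The corresponding vector fields $X_{j,r}$ satisfy
\begin{equation}\label{eq:dual}
X_{j,r}(o)=0,\qquad X_{j,r}(c_l)=\delta_{jl}\,\partial_r .
\end{equation}
For $b\in B$, define an $N\times N$ matrix $M(b)$ by
\[
M(b)_{ij}=\omega\big(X_{i,1}(b),\,X_{j,2}(b),\dots,X_{j,p}(b)\big).
\]
By Lemma~\ref{lem:invariant}, applied to each entry, $M$ induces a homomorphism $\CH_0(B)\to\Mat_N(\R)$.

The $i$-th row of $M(b)$ is the image of $X_{i,1}(b)$ under a linear map $T_bB\to\R^N$ that does not depend on $i$.
Hence $\rank M(b)\leq n$ for every $b\in B$.
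As rank is subadditive,
\[
\rank M\Big(\sum_{i=1}^k(b_i^+-b_i^-)\Big)\leq 2kn<N
\qquad\text{for all } b_i^\pm\in B .
\]
On the other hand, \eqref{eq:dual} gives $M(o)=0$ and, because $p\geq2$, it gives $M(c_l)_{ij}=a\,\delta_{il}\delta_{jl}$.
Therefore
\[
M\Big(\sum_{l=1}^N(c_l-o)\Big)=a\,I_N ,
\]
which has rank $N$.
So the class of $\sum_l(c_l-o)$ lies in $\CH_0(B)_{\hom}$ and is not a sum of $k$ differences of points.
\end{proof}

\subsection{The number of points in a general cycle}
Call $(c_1,\dots,c_N)\in B^N$ \emph{general} if its $nN$ coordinates, in some charts of the fixed atlas, are $\Q$-linearly independent in $\R/F$.
In each product of charts this condition fails only on countably many hyperplanes, so almost every tuple is general.

\begin{prop}\label{prop:sharp}
Let $B$ and $\omega$ be as in Theorem~\ref{thm:main}, with $B$ connected.
Let $(c_1,\dots,c_N)$ be general and let $m_1,\dots,m_N$ be non-zero integers.
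If $\sum_{j=1}^N m_jc_j$ is linearly equivalent to $\sum_{i=1}^k m_i'b_i$ for some $m_i'\in\Z$ and $b_i\in B$, then $k\geq N$.
\end{prop}

\begin{proof}
Let $W_b=\{\iota_v\omega : v\in T_bB\}$.
The dimension of $W_b$ is locally constant in $b$, so it is a constant $d>0$.
Regard $L$ as a real vector space and consider the linear maps
\begin{align*}
\rho_{\mathbf b}&:L\to\textstyle\bigoplus_{i=1}^kW_{b_i}, & \lambda&\mapsto(\iota_{X_\lambda(b_i)}\omega)_i,\\
\rho_{\mathbf c}&:L\to\textstyle\bigoplus_{j=1}^NW_{c_j}, & \lambda&\mapsto(\iota_{X_\lambda(c_j)}\omega)_j .
\end{align*}
Since the tuple is general, the vectors $X_\lambda(c_1),\dots,X_\lambda(c_N)$ can be prescribed arbitrarily by a choice of $\lambda\in L$.
In particular $\rho_{\mathbf c}$ is surjective.

Let $\lambda\in\ker\rho_{\mathbf b}$.
By Lemma~\ref{lem:invariant}, for all $\lambda_2,\dots,\lambda_p\in L$ we have
\[
\sum_{j=1}^N m_j\,\omega\big(X_\lambda(c_j),X_{\lambda_2}(c_j),\dots,X_{\lambda_p}(c_j)\big)=0 .
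\]
Fix $j$, and let $X_{\lambda_2},\dots,X_{\lambda_p}$ take arbitrary values at $c_j$ and vanish at each $c_l$ with $l\neq j$.
As $p\geq2$, only the $j$-th term survives, and as $m_j\neq0$ we get $\iota_{X_\lambda(c_j)}\omega=0$.
Thus $\ker\rho_{\mathbf b}\subset\ker\rho_{\mathbf c}$, and so $Nd=\rank\rho_{\mathbf c}\leq\rank\rho_{\mathbf b}\leq kd$.
\end{proof}

\end{document}
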